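\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\TT{\mathcal{T}}
\newcommand\eps{\varepsilon}
\newcommand\CAT{\mathrm{CAT}}
\DeclareMathOperator\Isom{Isom}
\DeclareMathOperator\Dom{Dom}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\sys{sys}
\DeclareMathOperator\arccot{arccot}
\DeclareMathOperator\artanh{artanh}

\title[Dominating actions on hyperbolic spaces]{The space of Fuchsian representations dominating a surface group action on a hyperbolic metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the fundamental group of a closed surface of genus $g\ge2$ act on a strongly hyperbolic metric space, for instance a $\CAT(-1)$ space. We prove that either the action has a Fuchsian length spectrum, or the Fuchsian representations which strictly dominate it form an open cell of dimension $6g-6$. For an action on an arbitrary $\delta$-hyperbolic space, $\delta>0$, those which strictly dominate it up to the factor $12\delta$ always form such a cell.
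\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus $g\ge2$, $\Gamma=\pi_1(S)$, and $\TT\cong\R^{6g-6}$ is the Teichm\"uller space, whose points we view as Fuchsian representations $j:\Gamma\to\Isom(\HH^2)$. If $X$ is a metric space and $o\in X$, the length spectrum of $\rho:\Gamma\to\Isom(X)$ is $\ell_\rho(\gamma)=\lim_n\frac1n|o,\rho(\gamma^n)o|$. We put
\[
C(j,\rho)=\sup_{\gamma\ne1}\frac{\ell_\rho(\gamma)}{\ell_j(\gamma)},
\qquad
\Dom(\rho)=\{j\in\TT : C(j,\rho)<1\},
\]
and say that $j$ \emph{strictly dominates} $\rho$ if $j\in\Dom(\rho)$.

The space $X$ is \emph{$\delta$-hyperbolic} if any four points satisfy
\begin{equation}\label{eq:H}
|xz|+|yw|\le\max\big(|xy|+|zw|,\ |xw|+|yz|\big)+2\delta,
\end{equation}
and \emph{strongly hyperbolic} if they satisfy
\begin{equation}\label{eq:P}
e^{(|xz|+|yw|)/2}\le e^{(|xy|+|zw|)/2}+e^{(|xw|+|yz|)/2}.
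\end{equation}
Note that \eqref{eq:P} implies \eqref{eq:H} with $\delta=\log2$. The second notion is due to Nica and \v{S}pakula \cite{NS} (we fix their parameter to be $1$). They proved that it holds for $\CAT(-1)$ spaces and for suitably rescaled Green metrics on hyperbolic groups; see \cite{JM} for examples on surfaces which are not $\CAT(0)$. We do not assume that $X$ is geodesic, complete or proper.

\begin{theorem}\label{th:main}
Let $X$ be strongly hyperbolic and let $\rho:\Gamma\to\Isom(X)$ be a representation. Exactly one of the following holds:
\begin{enumerate}
\item $\ell_\rho=\ell_j$ for some $j\in\TT$;
\item $\Dom(\rho)$ is non-empty and homeomorphic to $\R^{6g-6}$.
\end{enumerate}
Suppose moreover that $X$ is a complete $\CAT(-1)$ space. Then $j\in\Dom(\rho)$ if and only if some $(j,\rho)$-equivariant map $\HH^2\to X$ has Lipschitz constant $<1$, and $\ell_\rho=\ell_j$ if and only if some such map is an isometric embedding.
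\end{theorem}

Up to a universal factor, Gromov hyperbolicity is enough.

\begin{theorem}\label{th:gromov}
Let $X$ be $\delta$-hyperbolic, let $\rho:\Gamma\to\Isom(X)$ be any representation, and let $\tau>0$ satisfy $\tau\ge12\delta$. Then $\{j\in\TT: C(j,\rho)<\tau\}$ is non-empty and homeomorphic to $\R^{6g-6}$.
\end{theorem}

The constant $12$ does not depend on the genus. It cannot be replaced by $1/\log2\approx1.44$, as Fuchsian actions on $\HH^2$ show. We do not know its best value; in particular, we do not know whether the alternative of Theorem~\ref{th:main} holds in every $(\log 2)$-hyperbolic space.

Earlier work on domination assumes a curvature bound. Outside the Fuchsian case, a strictly contracting equivariant map was constructed by Gu\'eritaud, Kassel and Wolff \cite{GKW} for $X=\HH^2$, and by Deroin and Tholozan \cite{DT} for Riemannian $\CAT(-1)$ spaces. Daskalopoulos, Mese, Sanders and Vdovina \cite{DMSV} treated convex cocompact actions on singular $\CAT(-1)$ spaces, and Martin-Baillon \cite{MB} treated all actions on complete $\CAT(-1)$ spaces. Tholozan \cite{Tho} showed that $\Dom(\rho)$ is a cell when $X$ is a Riemannian $\CAT(-1)$ space. Theorem~\ref{th:main} contains these statements. To our knowledge, the topology of $\Dom(\rho)$ was not known for singular $\CAT(-1)$ spaces, and its non-emptiness was not known without a curvature bound. For $\delta$-hyperbolic spaces, the closest result we know is Barnard's \cite{Bar}: he bounds the displacement of a generating set in terms of $\delta$, the genus and the injectivity radius of the action, assumed positive. Punctured surfaces, studied in \cite{Sag,GS}, are not considered here.

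As in Tholozan's theorem, the cells fit together in families. Let $B$ be a metrizable space. A family $(\rho_b)_{b\in B}$ of actions on pointed metric spaces $(X_b,o)$ is \emph{continuous} if $b\mapsto|o,\rho_b(\gamma)o|$ is continuous for each $\gamma$.

\begin{theorem}\label{th:family}
Let $(\rho_b)$ be a continuous family and $\tau>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] the $X_b$ are $\delta$-hyperbolic and $\tau\ge12\delta$;
\item[(b)] the $X_b$ are strongly hyperbolic and $\tau>1$;
\item[(c)] the $X_b$ are strongly hyperbolic, $\tau=1$, and no $\rho_b$ has a Fuchsian length spectrum.
\end{enumerate}
Then there is a homeomorphism from $\TT\times B$ onto $\{(j,b):C(j,\rho_b)<\tau\}$ which preserves the second coordinate.
\end{theorem}

We also extend to strongly hyperbolic spaces a criterion of Thurston and Gu\'eritaud--Kassel \cite{Thu,GK}, and the surface case of an inequality of Bonk and Kleiner \cite{BK}.

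\begin{coro}\label{cor}
Let $X$ be strongly hyperbolic and $\rho:\Gamma\to\Isom(X)$.
\begin{enumerate}
\item[(i)] If $C(j,\rho)\ge1$, then $C(j,\rho)$ is the supremum of $\ell_\rho/\ell_j$ over simple closed curves. Thus strict domination can be tested on simple closed curves.
\item[(ii)] The exponent $\limsup_R\frac1R\log\#\{\gamma:|o,\rho(\gamma)o|\le R\}$ is at least $1$. If it equals $1$, then $\rho$ has a Fuchsian length spectrum.
\end{enumerate}
\end{coro}

The proof uses no harmonic maps. We make $C(\cdot,\rho)$ decrease along a flow on $\TT$. The idea of studying maximally stretched geodesics comes from \cite{Thu,GK}. Here they are obtained from the injective hull of $X$, and the four-point inequalities restrict the angles at which they cross. A local form of Riera's formula \cite{Rie} then gives a deformation which lengthens all of them at once.

Section~\ref{sec:notions} collects the metric tools. Section~\ref{sec:opt} constructs the stretch locus, and Section~\ref{sec:deform} the deformations. The flow is built in Section~\ref{sec:proof}, using an estimate on degenerating surfaces proved in Section~\ref{sec:degen}. Section~\ref{sec:rigid} treats the assertions specific to $\CAT(-1)$ spaces.

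\section{Tools from metric geometry}\label{sec:notions}

\subsection{Translation lengths}
Conditions \eqref{eq:H} and \eqref{eq:P} make sense for pseudo-metrics. The following lemma is classical.

\begin{lemma}\label{lem:chain}
Let $(x_i)_{i\ge0}$ be a sequence in a $\delta$-hyperbolic pseudo-metric space and let $k>0$. If
\[
|x_{i-1}x_{i+1}|\ge\max(|x_{i-1}x_i|,|x_ix_{i+1}|)+2\delta+k
\]
for all $i\ge1$, then $|x_0x_n|\ge kn$ for all $n$.
\end{lemma}
\begin{proof}
Put $a_n=|x_0x_n|$. The triangle inequality gives $a_1\ge k$. For $n\ge2$, apply \eqref{eq:H} to the pairs $(x_0,x_{n-1})$ and $(x_{n-2},x_n)$ to get $a_{n-1}+k\le\max(a_{n-2},a_n)$. By induction $a_n\ge a_{n-1}+k$.
\end{proof}

Applied to an orbit, the lemma shows that the stable translation length $\ell(\eta)$ of an isometry $\eta$ is at least $|x,\eta^2x|-|x,\eta x|-2\delta$. Hence
\begin{equation}\label{eq:length}
\ell(\eta)=\inf_n\frac{|x,\eta^nx|}{n}=\sup_n\frac{|x,\eta^{2n}x|-|x,\eta^nx|-2\delta}{n}.
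\end{equation}
So, for fixed $\delta$, translation lengths are continuous under pointwise convergence of the distances between orbit points.

\subsection{The injective hull}
We follow \cite[Section 3]{Lan}. Let $\Delta(X)$ be the set of functions $f:X\to\R$ with $f(x)+f(y)\ge|xy|$ for all $x,y$. Put $f^*(x)=\sup_y(|xy|-f(y))$. The injective hull is $E(X)=\{f:f=f^*\}$, with the supremum distance. The map $x\mapsto|x\,\cdot|$ embeds $X$ in it isometrically and equivariantly. By a result of Dress \cite{Dre}, \cite[Proposition 3.1]{Lan}, the iterates of $f\mapsto(f+f^*)/2$ converge pointwise to a map $p:\Delta(X)\to E(X)$ which does not increase supremum distances. By construction $p$ commutes with $\Isom(X)$.

\begin{lemma}\label{lem:hull}
If $X$ satisfies \eqref{eq:H} or \eqref{eq:P}, then so does $E(X)$.
\end{lemma}
For \eqref{eq:H} this is \cite[Proposition 1.3]{Lan}.
\begin{proof}
For $f,h\in E(X)$ the definition gives
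\[
\|f-h\|=\sup_{x,y}\big(|xy|-f(x)-h(y)\big).
\]
Given $f_1,\dots,f_4\in E(X)$, choose $x_1,\dots,x_4$ which nearly realize this supremum for $(f_1,f_3)$ and for $(f_2,f_4)$. Both inequalities are unchanged if the same number $\sum f_i(x_i)$ is subtracted from the three sums of distances. It remains to use $|x_ix_k|-f_i(x_i)-f_k(x_k)\le\|f_i-f_k\|$ on the right-hand side.
\end{proof}

\subsection{Complete $\CAT(-1)$ spaces}\label{sub:cat}
Let $X$ be a complete $\CAT(-1)$ space. Three facts are needed, in Section~\ref{sec:rigid} only.

First, every $1$-Lipschitz map from a subset of $\HH^2$ to $X$ extends to a $1$-Lipschitz map on $\HH^2$ \cite[Theorem A]{LS}. Second, finite families have barycenters, which commute with isometries and satisfy $|\mathrm{bar}(x_i),\mathrm{bar}(y_i)|\le\frac1M\sum_{i=1}^M|x_iy_i|$ \cite[Theorem 6.3]{Stu}. Third, an isometry $\eta$ with $\ell(\eta)>0$ has an axis $A_\eta$, and comparison with a Saccheri quadrilateral gives
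\begin{equation}\label{eq:axis}
\sinh(|x,\eta x|/2)\ge\cosh|x,A_\eta|\,\sinh(\ell(\eta)/2).
\end{equation}

\section{Optimal pseudo-metrics}\label{sec:opt}

Fix $j\in\TT$ and an action $\rho$ on a $\delta$-hyperbolic space $X$, and write $C=C(j,\rho)$. The group $\Gamma$ acts on $\HH^2$ through $j$, with quotient $S_j$. We identify closed $\Gamma$-invariant sets of geodesics of $\HH^2$ with compact subsets of $T^1S_j$ invariant under the geodesic flow.

\subsection{The stretch locus}
Fix $x_0\in\HH^2$. Let $L_0$ be the infimum of the $L>0$ for which there is $A\ge0$ with
\begin{equation}\label{eq:coarse}
|o,\rho(\gamma)o|\le L|x_0,\gamma x_0|+A\qquad(\gamma\in\Gamma).
\end{equation}
Clearly $C\le L_0<\infty$. For $L>L_0$, a corresponding $A$, and $x\in\HH^2$, consider the function on $X$
\[
G_x(y)=\frac A2+\inf_{\gamma\in\Gamma}\big(L|x,\gamma x_0|+|\rho(\gamma)o,y|\big).
\]
By \eqref{eq:coarse} it belongs to $\Delta(X)$. The map $x\mapsto p(G_x)$ is equivariant and $L$-Lipschitz from $\HH^2$ to $E(X)$. Let $D_L$ be the pseudo-metric that it induces on $\HH^2$. Since $X$ embeds equivariantly in $E(X)$,
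\begin{equation}\label{eq:close}
\sup_\gamma\big|D_L(x_0,\gamma x_0)-|o,\rho(\gamma)o|\big|<\infty .
\end{equation}

By Ascoli's theorem, along some sequence $L\to L_0$ the $D_L$ converge locally uniformly to a $\Gamma$-invariant pseudo-metric $D$, with $D(x,y)\le L_0|xy|$. By Lemma~\ref{lem:hull}, $D$ is $\delta$-hyperbolic, and strongly hyperbolic if $X$ is. By \eqref{eq:close} and \eqref{eq:length}, the length spectrum of $D$ is $\ell_\rho$.

We fix such a $D$. The \emph{stretch locus} $\Lambda$ is the set of geodesics $c$ of $\HH^2$ with $D(c(t),c(t'))=L_0|t-t'|$ for all $t,t'$. It is closed and $\Gamma$-invariant.

\begin{propo}\label{prop:stretch}
We have $L_0=C$. If $C>0$, then $\Lambda$ is non-empty, and $\ell_\rho(\gamma_n)/\ell_j(\gamma_n)\to C$ for every sequence of closed geodesics $\gamma_n$ which accumulate in $T^1S_j$ only on $\Lambda$.
\end{propo}
The first assertion is a variant of the Berger--Wang identity of \cite{OR,BF}.
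\begin{proof}
We may assume $L_0>0$. Fix $R>0$. For each $L>L_0$ we have $\max_{|xy|=R}D_L(x,y)\ge L_0R$. Otherwise, cutting geodesics into pieces of length $R$ and using \eqref{eq:close}, we would get \eqref{eq:coarse} with a slope smaller than $L_0$. By cocompactness, some segment $[xy]$ of length $R$ therefore has $D(x,y)=L_0R$. All its subsegments are stretched by the factor $L_0$ too. Letting $R\to\infty$ and using cocompactness again, we get $\Lambda\ne\emptyset$.

Let $\gamma_n$ accumulate only on $\Lambda$; such sequences exist by the Anosov closing lemma. Fix $R>2\delta/L_0$, and take points $y_i$ spaced by $R$ along the axis of $\gamma_n$. Then $D(y_i,y_{i+1})\le L_0R$, and $D(y_{i-1},y_{i+1})\ge2L_0R-o(1)$ uniformly in $i$ as $n\to\infty$. Lemma~\ref{lem:chain} gives
\[
\ell_\rho(\gamma_n)/\ell_j(\gamma_n)\ge L_0-2\delta/R-o(1).
\]
As $R$ is arbitrary and $C\le L_0$, the proposition follows.
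\end{proof}

\subsection{Crossings}
Two geodesics of $\HH^2$ form a \emph{narrow pair} if they do not cross transversally, or if they cross at an angle $\theta$ with $|\cos\theta|\ge0.84$. A set of geodesics is \emph{narrow} if all its pairs are.

\begin{propo}\label{prop:cross}
Assume $C>0$.
\begin{enumerate}
\item[(a)] If $C\ge12\delta$, then $\Lambda$ is narrow.
\item[(b)] If $X$ is strongly hyperbolic and $C>1$, then no two geodesics of $\Lambda$ cross.
\item[(c)] If $X$ is strongly hyperbolic, $C=1$ and $\ell_\rho\ne\ell_j$, then the closed invariant set $\Lambda_0$ of geodesics of $\Lambda$ which cross no geodesic of $\Lambda$ is non-empty.
\end{enumerate}
\end{propo}
\begin{proof}
Suppose that two geodesics of $\Lambda$ cross at an angle $\theta\le\pi/2$. Take the points $x,z$ on the first and $y,w$ on the second at distance $R$ from the crossing. Then $D(x,z)=D(y,w)=2CR$. With a suitable labelling, as $R\to\infty$,
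\begin{align*}
|xy|=|zw|&=2R+2\log\sin(\theta/2)+o(1),\\
|xw|=|yz|&=2R+2\log\cos(\theta/2)+o(1).
\end{align*}
On these four sides we bound $D$ by $C$ times the distance.

(a) Inequality \eqref{eq:H} gives $\cos^2(\theta/2)\ge e^{-\delta/C}$. Hence $\cos\theta\ge2e^{-1/12}-1>0.84$.

(b) Inequality \eqref{eq:P} gives $1\le\sin^{2C}(\theta/2)+\cos^{2C}(\theta/2)$, which is false for $C>1$.

(c) For $C=1$ the last inequality is an equality. So on each of the four sides, the difference between the length and the $D$-distance of the endpoints tends to $0$. This difference is no larger on subsegments. Therefore:
\begin{itemize}
\item[$(*)$] if two geodesics of $\Lambda$ cross, the four sides of the ideal quadrilateral that they span belong to $\Lambda$.
\end{itemize}
This is the defining property of the Ptolemy diagrams of \cite{HJR}, and we argue as in that finite setting. Call $Z\subset\partial\HH^2$ a clique if any two of its points are joined by a geodesic of $\Lambda$. Let $Z$ be a maximal clique with at least two points. It is closed. It is not the whole circle, since otherwise $D$ would be the hyperbolic metric and $\ell_\rho=\ell_j$.

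Let $a,b$ be the endpoints of a complementary arc $I$ of $Z$. We claim that $(ab)\in\Lambda_0$. If not, some $(xy)\in\Lambda$ crosses $(ab)$, with $x\in I$. By $(*)$, $(xa)$ and $(xb)$ are in $\Lambda$. If $z\in Z\setminus\{a,b,y\}$, one of $(az)$, $(bz)$ crosses $(xy)$, so $(xz)\in\Lambda$ by $(*)$. Thus $Z\cup\{x\}$ is a clique, a contradiction.
\end{proof}

\subsection{Dependence on parameters}
Let $(\rho_b)$ be a continuous family of actions on $\delta$-hyperbolic spaces. Let $r_0$ be the diameter of $S_j$. For a closed geodesic $\gamma$, let $\mu_\gamma$ be the invariant probability measure that it carries in $T^1S_j$.

\begin{lemma}\label{lem:cont}
The function $C(j,\rho_b)$ is continuous on $\TT\times B$.
\end{lemma}
\begin{proof}
When $j'\to j$, we have $\ell_{j'}/\ell_j\to1$ uniformly, so we may fix $j$. Lower semicontinuity in $b$ follows from \eqref{eq:length}. Let $m_b(R)$ be the maximum of $|o,\rho_b(\gamma)o|$ over the finite set where $|x_0,\gamma x_0|\le R+2r_0$. Cutting geodesics into pieces of length $R$ gives $C(j,\rho_b)\le m_b(R)/R$. By Proposition~\ref{prop:stretch}, $C(j,\rho_b)=\inf_Rm_b(R)/R$, which is upper semicontinuous.
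\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $b_n\to b$, that $\ell_{\rho_{b_n}}(\gamma_n)/\ell_j(\gamma_n)\to C=C(j,\rho_b)>0$, and that $\mu_{\gamma_n}\to\mu$. Then $\mu$ is supported on the stretch locus of $(j,\rho_b)$.
\end{lemma}
\begin{proof}
Let $D_L$ and $D$ be associated with $(j,\rho_b)$. For a unit vector $v$ generating the geodesic $c$, write $D_L^R(v)=D_L(c(0),c(R))$, and define $D^R$ likewise.

Fix $L$. By \eqref{eq:close} there is $A'$ such that
\[
|\rho_b(\gamma)o,\rho_b(\gamma')o|\le D_L(x,x')+A'
\]
whenever $\gamma x_0$ and $\gamma'x_0$ are within $r_0$ of $x$ and $x'$. For fixed $R$ and large $n$, the same holds for $\rho_{b_n}$, with $A'+1$, when $|xx'|=R$. Sum this over consecutive segments of length $R$ on the axis of $\gamma_n$, and average over the starting point:
\[
R\,\frac{\ell_{\rho_{b_n}}(\gamma_n)}{\ell_j(\gamma_n)}\le\int D_L^R\,d\mu_{\gamma_n}+A'+1 .
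\]
Hence $CR\le\int D_L^R\,d\mu+A'+1$ for all $R$. The integral is subadditive in $R$. Replacing $R$ by $kR$ and letting $k\to\infty$, we get $CR\le\int D^R_L\,d\mu$, and then $CR\le\int D^R\,d\mu$. Since $D^R\le CR$ is continuous, it equals $CR$ on the support of $\mu$.
\end{proof}

\section{Deformations of hyperbolic surfaces}\label{sec:deform}

In this section and in Section~\ref{sec:degen}, $K$ and $\kappa$ denote positive universal constants, which may change from line to line. A \emph{measure} is a probability measure on $T^1S_j$ invariant under the geodesic flow. The lift $\tilde\mu$ of a measure $\mu$ to $T^1\HH^2$ is the product of arc length and a $\Gamma$-invariant measure $\hat\mu$ on the space of oriented geodesics.

\subsection{Variation of lengths}
We identify $T_j\TT$ with the space of holomorphic quadratic differentials on $S_j$, so that $q$ corresponds to the variation $2\re q$ of the hyperbolic metric \cite{Tro}. We view $q$ as a complex function on $T^1S_j$, with supremum norm $\|q\|$. The first variation formula reads
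\begin{equation}\label{eq:var}
d\log\ell_\gamma(q)=\int\re q\,d\mu_\gamma ,
\end{equation}
where $\ell_\gamma$ is the function $j\mapsto\ell_j(\gamma)$.

The first and second derivatives of $\log\ell_\gamma$ are locally bounded on $\TT$, uniformly in $\gamma$. Indeed, the complex length extends $\log\ell_\gamma$ to a holomorphic function on quasi-Fuchsian space with imaginary part in $(-\pi/2,\pi/2)$, and Cauchy's estimates apply.

For a measure $\mu$ we put
\[
N(\mu)=\max_{\|q\|\le1}\int\re q\,d\mu .
\]

\subsection{The differential of a geodesic}
For a geodesic $l$ of $\HH^2$, let $q_l$ be the quadratic differential which equals $dz^2/z^2$ when $l$ is the imaginary axis of the upper half-plane. Let $r$ be the signed distance to $l$, and $s=\sinh r$. Then $q_l(v)=e^{2i\omega}/(1+s^2)$, where $\omega$ is the angle from the curve $\{r=\mathrm{const}\}$ to $v$. Along a unit speed geodesic $c$ we have $s''=s$ and
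\begin{equation}\label{eq:req}
\re q_l(\dot c)=\frac1{1+s^2}-\frac{2s'^2}{(1+s^2)^2}.
\end{equation}

Suppose that $c$ crosses $l$ at time $0$, at the counterclockwise angle $\theta\in(0,\pi)$, and put $u=\cos\theta$. Then $s=\pm\sin\theta\sinh t$, and $\cos\omega\cosh r$ is constant along $c$. With the substitution $x=\tanh t$ for the real part, and the variable $s$ for the imaginary part, we find
\begin{equation}\label{eq:Z}
Z(\theta):=\int_\R q_l(\dot c(t))\,dt=2(u\artanh u-1)+i\pi u .
\end{equation}
The real part is the crossing term in Riera's formula \cite{Rie}. It exceeds $0.05$ when $|u|\ge0.84$.

Put $\psi(s)=1-|s|\arccot|s|$. This function is positive and comparable to $(1+s^2)^{-1}$.

\begin{lemma}\label{lem:point}
For each narrow pair $(c,l)$ there is a Lipschitz function $W$ on $\R$ such that, almost everywhere,
\[
|W|+|W'|\le K\psi(s),\qquad \re q_l(\dot c)+W'\ge\kappa\,\psi(s).
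\]
Moreover $W(t)$ is an isometry-invariant Borel function of $(\dot c(t),l)$.
\end{lemma}
\begin{proof}
If $c$ runs along $l$, take $W=0$. Otherwise let $\chi$ be the odd function with $\chi(s)=\frac s{1+s^2}-\arccot s$ for $s>0$, and put $W_0=\chi(s)s'$. For $s\neq0$ we have $\chi'(s)=2(1+s^2)^{-2}$. Hence \eqref{eq:req} gives
\[
\re q_l(\dot c)+W_0'=\psi(s)\qquad\text{where }s\ne0 .
\]
Also $|W_0|\le K\psi(s)$, because $|\chi(s)|\le K(1+|s|)^{-3}$ and $s'^2\le1+s^2$. If $c$ does not cross $l$, take $W=W_0$.

If $c$ crosses $l$ at time $0$, then $W_0$ jumps there by $-\pi\sin\theta$. So
\[
P:=\int_\R\psi(s(t))\,dt=\re Z(\theta)+\pi\sin\theta\ge0.05+\pi\sin\theta .
\]
Take $W=W_0+W_1$, where
\[
W_1(t)=\mathrm{sign}(t)\,\frac{\pi\sin\theta}{P}\int_{|t|}^\infty\psi(s(t'))\,dt' .
\]
The jumps cancel, and $\re q_l(\dot c)+W'=(1-\pi\sin\theta/P)\psi(s)\ge\kappa\psi(s)$. We have $|W_1|\le\pi/2$ everywhere. Since $|s'|\ge|s|$, we also have $|W_1|\le Ks^{-2}$. Thus $|W_1|\le K\psi(s)$. In all cases the bound on $W'$ follows from the formula for $\re q_l(\dot c)+W'$.
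\end{proof}

\subsection{The differential of a measure}
For a measure $\lambda$ put
\[
q_\lambda=\int q_l\,d\hat\lambda(l),\qquad
\Psi_\lambda(x)=\int\psi(\sinh|x,l|)\,d\hat\lambda(l)>0 .
\]
To estimate these integrals, let $k_v$ be the differential equal to $4dz^2$ in a disc model where the unit vector $v$ is horizontal at $0$. Then $k_v(w)=e^{2i\omega}\cosh^{-4}(d/2)$, where $d$ is the distance between the base points and $\omega$ is the angle from the parallel transport of $v$ to $w$. In particular $\re k_v(w)=\re k_w(v)$. Moreover $\int k_{\dot l(t)}\,dt=\frac83q_l$, because both sides are holomorphic, invariant under translation along $l$, and equal on $l$.

Let $\iota(x)$ be the minimum of $1$ and the injectivity radius of $S_j$ at $x$. Comparison with an integral over disjoint balls gives
\[
\sum_\gamma\cosh^{-4}(|\gamma x,y|/2)\le K\iota(x)^{-2}\qquad(x,y\in\HH^2).
\]
So both integrals converge locally uniformly, and $q_\lambda\in T_j\TT$. For $v$ based at $x$, we have $\re q_\lambda(v)=\frac38\int\re\big(\sum_\gamma k_{\gamma v}\big)\,d\lambda$. Therefore
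\begin{equation}\label{eq:upper}
\Psi_\lambda(x)\le K\iota(x)^{-2},\qquad |\re q_\lambda(v)|\le K\iota(x)^{-2}N(\lambda).
\end{equation}

\begin{propo}\label{prop:pos}
Let $\lambda$ and $\mu$ be measures such that each geodesic in the support of $\hat\lambda$ forms a narrow pair with each geodesic in the support of $\hat\mu$. For every smooth function $\beta\ge0$ on $S_j$,
\[
\int\beta\re q_\lambda\,d\mu\ge\int\big(\kappa\beta-K|\nabla\beta|\big)\Psi_\lambda\,d\mu .
\]
In particular $\int\re q_\lambda\,d\mu>0$.
\end{propo}
\begin{proof}
Integrate Lemma~\ref{lem:point} over $l$ with respect to $\hat\lambda$. We obtain a Borel function $W$ on the support of $\mu$, Lipschitz along orbits, with $|W|\le K\Psi_\lambda$ and $\re q_\lambda+W'\ge\kappa\Psi_\lambda$. Multiply by $\beta$ and integrate. By invariance of $\mu$, we have $\int\beta W'\,d\mu=-\int\beta'W\,d\mu$.
\end{proof}

Since $C(\cdot,\rho)$ need not be proper, we need a bound which holds on all of $\TT$. Put $H(j)=\log(e+1/\sys S_j)$, where $\sys$ denotes the systole.

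\begin{propo}\label{prop:unif}
There is $c_g>0$, depending only on $g$, such that every measure $\mu$ with narrow support on any $S_j$ satisfies $N(\mu)\ge c_g/H(j)$.
\end{propo}

The proof is given in Section~\ref{sec:degen}.

\section{Proof of the theorems}\label{sec:proof}

We prove Theorem~\ref{th:family}. For $z=(j,b)\in\TT\times B$ put
\[
f(z)=\log\frac{C(j,\rho_b)}\tau,\qquad
\sigma(z)=\frac{c_g}{2H(j)}\min\Big(1,\sqrt{\max(f(z),0)}\Big).
\]
By Lemma~\ref{lem:cont}, $f:\TT\times B\to[-\infty,\infty)$ and $\sigma$ are continuous.

When $f(z)>-\infty$, let $\partial(z)\subset T_j^*\TT$ be the set of all limits of $d\log\ell_{\gamma_n}$ at $j_n$, where $(j_n,b_n)\to z$ and $\ell_{\rho_{b_n}}(\gamma_n)/\ell_{j_n}(\gamma_n)\to C(j,\rho_b)$. These sets are non-empty and locally bounded. By a diagonal argument, $z\mapsto\partial(z)$ has a closed graph. The uniform bounds on the derivatives of $\log\ell_\gamma$ allow us to take $j_n=j$ in the definition. So, by \eqref{eq:var} and Lemma~\ref{lem:limit}, every $\xi\in\partial(z)$ has the form $\xi(q)=\int\re q\,d\mu$, for a measure $\mu$ supported on the stretch locus $\Lambda$ of $z$.

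\subsection{A direction of descent}
We claim that if $f(z)\ge0$, there is $q\in T_j\TT$ with
\begin{equation}\label{eq:descent}
\|q\|<1,\qquad \xi(q)>\sigma(z)\quad\text{for all }\xi\in\partial(z).
\end{equation}

Suppose first that $\Lambda$ is narrow. The measures supported on $\Lambda$ form a compact convex set. By Proposition~\ref{prop:unif} and the minimax theorem, there is $q_0$ with $\|q_0\|\le1$ and $\int\re q_0\,d\mu\ge c_g/H(j)$ for all of them. Take $q=\frac23q_0$.

If $\Lambda$ is not narrow, Proposition~\ref{prop:cross} shows that we are in case (c) of the theorem and that $C(j,\rho_b)=1$. Then $\sigma(z)=0$. Choose a measure $\lambda$ supported on $\Lambda_0$. By Proposition~\ref{prop:pos}, a small positive multiple of $q_\lambda$ satisfies \eqref{eq:descent}.

\subsection{The flow}
Extend such a $q$ to a smooth vector field on $\TT$. Since $\partial$ has a closed graph, \eqref{eq:descent} still holds near $z$. On the open set $\{f<0\}$ use the zero field. Condition \eqref{eq:descent} is convex in $q$. So a locally Lipschitz partition of unity on $\TT\times B$ gives a locally Lipschitz field $V(j,b)\in T_j\TT$, with $\|V\|\le1$, which satisfies \eqref{eq:descent} on $\{f\ge0\}$. It then does so on a neighbourhood of this set.

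By \eqref{eq:var}, each $\log\ell_\gamma$ varies at speed at most $1$ along $V$. Hence trajectories stay in compact sets for bounded times, and $V$ defines a continuous flow $\phi_t$, $t\in\R$, on $\TT\times B$ which preserves $b$. For the same reason, $H$ increases at speed at most $1$.

Suppose $f(z)>-\infty$, and write $\phi_tz=(j_t,b)$. For small $t>0$, choose $\gamma_t$ which realizes $\log C(j_t,\rho_b)$ up to $t^2$. Then
\begin{align*}
f(\phi_tz)-f(z)&\le\log\ell_j(\gamma_t)-\log\ell_{j_t}(\gamma_t)+t^2\\
&=-t\,d\log\ell_{\gamma_t}(V(z))+o(t).
\end{align*}
The limit points of $d\log\ell_{\gamma_t}$ belong to $\partial(z)$. So, on a neighbourhood of $\{f\ge0\}$, the upper right derivative of $f$ along the flow is less than $-\sigma\le0$. In particular $f$ is strictly decreasing along orbits there, and an orbit which enters $\{f<0\}$ never leaves it.

Every orbit enters $\{f<0\}$. Otherwise $f(\phi_tz)>0$ for all $t\ge0$, and with $\Phi(x)=\int_0^x dy/\min(1,\sqrt y)$ we get
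\[
0\le\Phi(f(\phi_tz))\le\Phi(f(z))-\int_0^t\frac{c_g\,dt'}{2(H(j)+t')}.
\]
This is impossible, since the right-hand side tends to $-\infty$.

\subsection{Conclusion}
Put $T(z)=\inf\{t\in\R:f(\phi_tz)<0\}\in[-\infty,\infty)$. The sets $\{T<t\}=\{f\circ\phi_t<0\}$ and $\{T>t\}=\{f\circ\phi_t>0\}$ are open, so $T$ is continuous. Also $T(\phi_tz)=T(z)-t$.

Choose an increasing homeomorphism $h:[-\infty,\infty)\to[-\infty,0)$ equal to the identity on $[-\infty,-1]$. The map
\[
z\mapsto\phi_{T(z)-h(T(z))}(z),
\]
understood as the identity where $T\le-1$, is a homeomorphism from $\TT\times B$ onto $\{T<0\}=\{f<0\}$. Its inverse is given by the same formula with $h^{-1}$. This proves Theorem~\ref{th:family}.

When $B$ is a point we get Theorem~\ref{th:gromov} and the alternative of Theorem~\ref{th:main}. The two cases exclude each other: the number of closed geodesics has exponential growth rate $1$ on every $S_j$, so no Fuchsian representation strictly dominates another. The remaining assertions of Theorem~\ref{th:main} are proved in Section~\ref{sec:rigid}.

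\begin{proof}[Proof of Corollary~\ref{cor}]
(i) This is clear if $\ell_\rho=\ell_j$. Otherwise $\Lambda$ contains a minimal geodesic lamination, by Proposition~\ref{prop:cross}. Such a lamination is a Hausdorff limit of simple closed geodesics \cite[Section 4.2]{CEG}, and Proposition~\ref{prop:stretch} applies.

(ii) By \eqref{eq:coarse} and the equality $L_0=C$, the exponent is at least $1/C(j,\rho)$ for every $j$. Now apply the alternative of Theorem~\ref{th:main}.
\end{proof}

\section{Degeneration}\label{sec:degen}

We prove Proposition~\ref{prop:unif}. Let $\mu$ be a measure with narrow support. For $U\subset S_j$, we write $\mu(U)$ for the mass of the vectors based in $U$.

Let $\eps_0>0$ be small, and let $\mathcal S$ be the set of primitive closed geodesics of length at most $\eps_0$. For $\alpha\in\mathcal S$ of length $\eps$, put
\[
U_\alpha(a)=\{x\in S_j:\sinh|x,\alpha|\,\sinh(\eps/2)<a\}.
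\]
By the collar theorem \cite[Section 4.1]{Bus}, $\mathcal S$ has at most $3g-3$ elements and the $U_\alpha(1)$ are disjoint embedded annuli. Moreover $\iota\ge\kappa$ on $U_\alpha(1)\setminus U_\alpha(1/4)$, and $\iota\ge\kappa\eps_0$ outside $\bigcup_\alpha U_\alpha(1/4)$.

\subsection{Mass of a collar}

\begin{lemma}\label{lem:collar}
If $\eps_0$ is smaller than a universal constant, then each $\alpha\in\mathcal S$ of length $\eps$ satisfies
\[
\mu(U_\alpha(1/2))\le K\log(1/\eps)\,\big(N(\mu)+\eps^2\big).
\]
\end{lemma}
\begin{proof}
We test $\mu$ against a complex multiple of $q_\alpha=\sum_lq_l$, the sum being over the lifts of $\alpha$.

\emph{Size of $q_\alpha$.} Define $r_\alpha$ by $\sinh r_\alpha\sinh(\eps/2)=1$. Say that a lift $l$ is far from $x\in\HH^2$ if $\sinh|x,l|\ge\frac12\sinh r_\alpha$. At most one lift is not far from $x$. If $l$ is far, then $|x,l|\ge r_\alpha-1$. Take the unit ball centred on the perpendicular from $x$ to $l$, at distance $r_\alpha-1$ from $l$. It lies in the $r_\alpha$-neighbourhood of $l$, so these balls are disjoint. Hence
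\begin{equation}\label{eq:far}
\sum_{l\text{ far from }x}\cosh^{-2}|x,l|\le Ke^{-2r_\alpha}\le K\eps^2 .
\end{equation}
In particular $\|q_\alpha\|\le K$.

Fix a lift $l$ and a generator $\eta$ of its stabilizer. Then $\int q_\alpha\,d\mu$ is the integral of $q_l$ against $\tilde\mu$ over $\langle\eta\rangle\backslash T^1\HH^2$. We sort the geodesics $c$ in the support by their position relative to $l$. Those which share exactly one endpoint with $l$ have measure zero, by Poincar\'e recurrence.

\emph{Geodesics at distance $d>0$ from $l$.} Put $x_k=\sinh(k\eps/2)\sinh d$. If $x_k<1$, a cross-ratio computation shows that $c$ and $\eta^kc$ cross at an angle $\theta$ with $\sin(\theta/2)=x_k$. For $x_k\in[0.3,0.9]$ this gives $|\cos\theta|\le0.82$, which is excluded. Since $x_{k+1}\le3x_k$ and $x_k\to\infty$, it follows that $x_1>0.9$. So $l$ is far from every point of $c$. By \eqref{eq:far}, these geodesics contribute at most $K\eps^2$ to the modulus of the integral. They do not enter the lift of $U_\alpha(1/2)$ around $l$.

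\emph{Geodesics crossing $l$.} Let $\nu$ be the measure induced by $\hat\mu$ on these geodesics modulo $\langle\eta\rangle$, and let $m_\alpha$ be the mass of the vectors tangent to $\alpha$. A geodesic crossing at the angle $\theta$ spends time at most $2\log(3/(\eps\sin\theta))$ in the lifted collar. So
\begin{equation}\label{eq:mass}
\mu(U_\alpha(1/2))\le m_\alpha+K\log(1/\eps)\int\log(3/\sin\theta)\,d\nu .
\end{equation}
On the other hand, for every complex number $\zeta$ of modulus $1$,
\begin{equation}\label{eq:test}
KN(\mu)\ge\int\re(\zeta q_\alpha)\,d\mu\ge m_\alpha\re\zeta+\int\re(\zeta Z(\theta))\,d\nu-K\eps^2 .
\end{equation}

Two crossing points can be brought within distance $\eps$ of each other by a power of $\eta$. Since $\cos33^\circ<0.84$ and $\eps$ is small, narrowness forces any two crossing angles to differ by less than $33^\circ$ modulo $180^\circ$. We now choose $\zeta$, using \eqref{eq:Z}.
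\begin{itemize}
\item If all angles have $|\cos\theta|\ge0.835$, take $\zeta=1$. Note that $0.835\artanh0.835>1$. This case occurs whenever $m_\alpha>0$.
\item If all angles have $|\cos\theta|\le0.8$ and $m_\alpha=0$, take $\zeta=-1$. Then $\re(\zeta Z)\ge0.2$.
\item Otherwise $m_\alpha=0$, some angle lies in $(33.3^\circ,146.7^\circ)$, and some angle lies outside $[37^\circ,143^\circ]$. So all angles lie in $(0.3^\circ,70^\circ)$, or all lie in $(110^\circ,179.7^\circ)$. Take $\zeta=-i$ or $\zeta=i$ respectively. Then $\re(\zeta Z)\ge1$.
\end{itemize}
In each case $\re(\zeta Z(\theta))\ge\kappa\log(3/\sin\theta)$ for all the angles which occur. (In the second case $\sin\theta\ge0.6$.) The lemma follows from \eqref{eq:mass} and \eqref{eq:test}.
\end{proof}

\subsection{The thick part}
Put $m=\sum_{\alpha\in\mathcal S}\mu(U_\alpha(1/2))$. By Lemma~\ref{lem:collar},
\begin{equation}\label{eq:thin}
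m\le Kg\big(H(j)N(\mu)+\eps_0^2\log(1/\eps_0)\big).
\end{equation}
Choose a smooth function $\beta:S_j\to[0,1]$ with $|\nabla\beta|\le K$, which vanishes on the $U_\alpha(1/4)$ and equals $1$ outside the $U_\alpha(1/2)$. By \eqref{eq:upper},
\[
\int|\nabla\beta|\Psi_\mu\,d\mu\le Km,\qquad
\int\beta\re q_\mu\,d\mu\le K\eps_0^{-2}N(\mu).
\]

Let $\pi_\beta$ be the projection of $\beta\mu$ to $S_j$, of total mass at least $1-m$. Let $M(x)$ be the mass that its lift gives to the unit ball of $\HH^2$ around $x$. Since $\Psi_\mu(x)\ge\kappa\tilde\mu(B(x,2))$, Fubini's theorem and the Cauchy--Schwarz inequality give
\[
\int\beta\Psi_\mu\,d\mu\ge\kappa\int_{S_j}M^2\ge\frac\kappa g\Big(\int_{S_j}M\Big)^2\ge\frac\kappa g(1-m)^2 ,
\]
where $M$ is integrated with respect to area. Proposition~\ref{prop:pos}, with $\lambda=\mu$, now yields
\begin{equation}\label{eq:thick}
K\eps_0^{-2}N(\mu)\ge\frac\kappa g(1-m)^2-Km .
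\end{equation}

Choose $m_0>0$, depending only on $g$, such that the right-hand side of \eqref{eq:thick} is at least $\kappa/(2g)$ for $m\le m_0$. Then choose $\eps_0$ such that the term $Kg\eps_0^2\log(1/\eps_0)$ in \eqref{eq:thin} is at most $m_0/2$. If $m\le m_0$, then \eqref{eq:thick} bounds $N(\mu)$ below in terms of $g$. If $m>m_0$, then \eqref{eq:thin} bounds $H(j)N(\mu)$ below in terms of $g$. As $H\ge1$, this proves Proposition~\ref{prop:unif}.

\section{Lipschitz maps and rigidity}\label{sec:rigid}

Let $X$ be a complete $\CAT(-1)$ space. An equivariant $L$-Lipschitz map $\HH^2\to X$ gives $C(j,\rho)\le L$, and an equivariant isometric embedding gives $\ell_\rho=\ell_j$. The two converses below finish the proof of Theorem~\ref{th:main}.

\subsection{Strict domination}
The following result is due to Gu\'eritaud and Kassel \cite{GK} for real hyperbolic targets; see \cite{Tho} for Riemannian targets. The averaging at the end of the proof is their idea.

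\begin{propo}\label{prop:lip}
If $C(j,\rho)<1$, there is a $(j,\rho)$-equivariant map $\HH^2\to X$ with Lipschitz constant $<1$.
\end{propo}
\begin{proof}
Send a bounded fundamental set to $o$ and extend equivariantly. By Proposition~\ref{prop:stretch}, the resulting map $F$ satisfies $|F(x)F(y)|\le\vartheta|xy|+A$ for some $\vartheta\in(0,1)$ and $A\ge0$. Put $R=(A+2)/(1-\vartheta)$. By residual finiteness, there is a subgroup $\Gamma'$ of finite index whose non-trivial elements have $\ell_j\ge(4R+A)/(1-\vartheta)$.

Fix $z_0\in\HH^2$. We construct a $\Gamma'$-equivariant $1$-Lipschitz map which is constant on $B(z_0,1)$. Let $Y$ be maximal among the $\Gamma'$-invariant $R$-separated sets containing $z_0$. Every point is within $R$ of $Y$. Define $G=F(y)$ on $B(y,1)$ for each $y\in Y$. By the choice of $R$, this map is $1$-Lipschitz. Take a maximal $\Gamma'$-equivariant $1$-Lipschitz extension, still denoted $G$.

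Suppose that $x$ is outside its domain. By the extension theorem of Section~\ref{sub:cat}, there is $a\in X$ with $|a,G(x')|\le|xx'|$ for all $x'$ in the domain. Choose $y\in Y$ with $|xy|\le R$. For $\gamma\in\Gamma'\setminus\{1\}$,
\[
|a,\rho(\gamma)a|\le2R+\vartheta|y,\gamma y|+A\le4R+A+\vartheta|x,\gamma x|\le|x,\gamma x| .
\]
So $\gamma x\mapsto\rho(\gamma)a$ extends $G$ to $\Gamma'x$, contradicting maximality. Thus $G$ is defined on $\HH^2$.

Now choose finitely many points $z_i$ whose open unit balls cover $S_j$, with corresponding maps $G_i$. Consider the maps $\rho(\gamma)^{-1}\circ G_i\circ\gamma$, for all $i$ and all $\gamma\in\Gamma'\backslash\Gamma$, and let $M$ be their number. They are $1$-Lipschitz, and near each point one of them is constant. Their pointwise barycenter is $\Gamma$-equivariant, and it is locally, hence globally, $(1-1/M)$-Lipschitz.
\end{proof}

\subsection{The equality case}

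\begin{propo}
If $\ell_\rho=\ell_j$, there is a $(j,\rho)$-equivariant isometric embedding $\HH^2\to X$.
\end{propo}
\begin{proof}
The space $X$ remains $\CAT(-1)$ when its metric is multiplied by a factor less than $1$. So Proposition~\ref{prop:lip} gives equivariant maps $G_n:\HH^2\to X$ which are $(1+1/n)$-Lipschitz. By \eqref{eq:axis}, $G_n(x_0)$ stays within bounded distance of the axis of $\rho(\gamma)$, for each $\gamma\ne1$.

If $G_n(x_0)$ were unbounded, all these axes would have a common endpoint, fixed by $\Gamma$. Then $\ell_\rho$ would be the absolute value of the Busemann homomorphism at this point, and would vanish on commutators. This contradicts $\ell_\rho=\ell_j$, so $G_n(x_0)$ is bounded.

If $x$ lies on the axis of $j(\gamma)$, then by \eqref{eq:axis} the distance from $G_n(x)$ to the axis of $\rho(\gamma)$ tends to $0$. So $G_n(x)$ has a convergent subsequence. Such points $x$ are dense and $X$ is complete, so a subsequence of $G_n$ converges to an equivariant $1$-Lipschitz map $G$.

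For $x$ on the axis of $j(\gamma)$ and $k\ge1$ we have $|G(x),G(\gamma^kx)|\ge k\ell_\rho(\gamma)=|x,\gamma^kx|$. Hence $G$ is isometric on each axis. Axes are dense in the space of geodesics of $\HH^2$, so $G$ is an isometric embedding.
\end{proof}

\begin{thebibliography}{DMSV}

\bibitem[Bar]{Bar} J. Barnard, \emph{Bounding surface actions on hyperbolic spaces}, arXiv:0709.2722.

\bibitem[BK]{BK} M. Bonk and B. Kleiner, \emph{Rigidity for quasi-Fuchsian actions on negatively curved spaces}, Int. Math. Res. Not. (2004).

\bibitem[BF]{BF} E. Breuillard and K. Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021).

\bibitem[Bus]{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[CEG]{CEG} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of Thurston}, London Math. Soc. Lecture Note Ser. 111 (1987).

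\bibitem[DMSV]{DMSV} G. Daskalopoulos, C. Mese, A. Sanders and A. Vdovina, \emph{Surface groups acting on $\CAT(-1)$ spaces}, Ergodic Theory Dynam. Systems 39 (2019).

\bibitem[DT]{DT} B. Deroin and N. Tholozan, \emph{Dominating surface group representations by Fuchsian ones}, Int. Math. Res. Not. (2016).

\bibitem[Dre]{Dre} A. Dress, \emph{Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups}, Adv. Math. 53 (1984).

\bibitem[GK]{GK} F. Gu\'eritaud and F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017).

\bibitem[GKW]{GKW} F. Gu\'eritaud, F. Kassel and M. Wolff, \emph{Compact anti-de Sitter 3-manifolds and folded hyperbolic structures on surfaces}, Pacific J. Math. 275 (2015).

\bibitem[GS]{GS} S. Gupta and W. Su, \emph{Dominating surface-group representations into $\mathrm{PSL}_2(\mathbb C)$ in the relative representation variety}, arXiv:2003.13572.

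\bibitem[HJR]{HJR} T. Holm, P. J{\o}rgensen and M. Rubey, \emph{Ptolemy diagrams and torsion pairs in the cluster category of Dynkin type $A_n$}, J. Algebraic Combin. 34 (2011).

\bibitem[JM]{JM} M. Jyothis and D. Mart\'inez-Granado, \emph{Geodesic currents of coarse negative curvature}, arXiv:2605.14469.

\bibitem[Lan]{Lan} U. Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. 5 (2013).

\bibitem[LS]{LS} U. Lang and V. Schroeder, \emph{Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. 7 (1997).

\bibitem[MB]{MB} F. Martin-Baillon, \emph{Dominating $\CAT(-1)$ surface group representations by Fuchsian ones}, arXiv:2011.03954.

\bibitem[NS]{NS} B. Nica and J. \v{S}pakula, \emph{Strong hyperbolicity}, Groups Geom. Dyn. 10 (2016).

\bibitem[OR]{OR} E. Oreg\'on-Reyes, \emph{Properties of sets of isometries of Gromov hyperbolic spaces}, Groups Geom. Dyn. 12 (2018).

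\bibitem[Rie]{Rie} G. Riera, \emph{A formula for the Weil--Petersson product of quadratic differentials}, J. Anal. Math. 95 (2005).

\bibitem[Sag]{Sag} N. Sagman, \emph{Infinite energy equivariant harmonic maps, domination, and anti-de Sitter 3-manifolds}, J. Differential Geom. 124 (2023).

\bibitem[Stu]{Stu} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).

\bibitem[Tho]{Tho} N. Tholozan, \emph{Dominating surface group representations and deforming closed anti-de Sitter 3-manifolds}, Geom. Topol. 21 (2017).

\bibitem[Thu]{Thu} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\bibitem[Tro]{Tro} A. Tromba, \emph{Teichm\"uller theory in Riemannian geometry}, Birkh\"auser, 1992.

\end{thebibliography}

\end{document}
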